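# Collision and infinity in the restricted three-body problem: all mass ratios and an interval of energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar circular restricted three-body problem with an arbitrary mass ratio. We prove that there is an open interval of Jacobi energies on each of which every past behaviour can be combined with every future behaviour. The behaviours include collision and oscillation between collision and infinity. This was known for the Earth–Moon mass ratio, and in part for small mass ratios, in each case on a specially chosen energy level. Our proof uses no small parameter and no computer.

## 1. Introduction

Let 0 < μ ≤ 1/2 and m = 1−μ. In the rotating plane ℂ, put the large primary (mass m) at q = μ and the small primary (mass μ) at q = −m. The Hamiltonian is

$$H=\tfrac12|p|^2-q\times p-U(q),\qquad U=\frac m{|q-\mu|}+\frac{\mu}{|q+m|}.$$

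Let r(t) be the distance to the nearest primary. Chazy's classification, refined as in [CP, Pa], distinguishes seven types of future behaviour.

- **C**: collision with a primary in finite time.
- **H** and **P** (hyperbolic and parabolic): |q| → ∞, and |p| tends to a positive limit or to 0, respectively.
- **B∩A**, **B∩Oc**, **Os∩A** and **Os∩Oc**. Here B means that q is bounded, and Os means liminf |q| < limsup |q| = ∞. The letter A means liminf r > 0, and Oc means 0 = liminf r < limsup r.

The same seven types describe the past.

**Theorem.** *For every μ ∈ (0, 1/2] there is a nonempty open interval J such that the following hold on the level H = h, for every h ∈ J.*

1. *Each of the 49 pairs (past type, future type) is realized by a solution. For the types involving Oc, the solution comes arbitrarily close to the large primary.*
2. *For every ε > 0 there is a collision-free periodic orbit with min |q−μ| < ε and max |q| > 1/ε.*
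3. *There are ejection–collision orbits of arbitrarily large size.*

### Previous results

Oscillatory motions far from the primaries were found by Llibre and Simó [LS] for small μ. Xia [Xi] treated all but finitely many μ, and Guardia, Martín and Seara [GMS] treated all μ. These results need a large Jacobi constant, which separates infinity from the primaries. In that regime Chenciner and Llibre [CL] found bounded orbits accumulating on collision.

Capiński and Pasiut [CP] combined the types C, Oc and A for μ = 1/82 by a computer-assisted proof. They proposed the program of combining all types in non-perturbative regimes. The best results since then are the following.

- For sufficiently small μ, Guardia, Lamas and Seara constructed orbits of type Os∩Oc, and all Chazy combinations near collision. They treat the large primary in [GLS1] and the small one in [GLS2].
- For μ = 1/82, Pasiut [Pa] combined all types by a computer-assisted proof.

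In these four papers, the orbits accumulating on collision lie on an energy level tuned so that a distinguished periodic or homoclinic orbit passes exactly through collision.

The Theorem is new in two respects. It covers **every mass ratio**, and it holds on **a whole interval of energies**. We do not give J explicitly, and we do not treat accumulation on the small primary.

### Method

A shooting argument gives a symmetric orbit that comes from infinity parabolically, collides, and returns to infinity (§4). We never estimate the splitting of separatrices along this orbit. Instead, a topological obstruction and a time-delay identity force splitting at that energy or at nearby ones (§5). The half-integer exponent in Kepler's third law then gives a transverse homoclinic orbit through collision (§6). Finally, a nested-interval argument shows that the collision curve meets a horseshoe for all energies in an interval (§7).

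Several ideas come from elsewhere. Symbolic dynamics near parabolic infinity is due to Moser [Mo] and McGehee [Mc], and a related normal form appears in [GMP]. Homoclinic orbits through collision are used in [GLS1]. The branched cover in §5 is the Thiele–Birkhoff regularization, used in the spirit of Bolotin [Bo]. Lemma 3 is the spiralling argument of Conley and Churchill–Rod [CR]. Varying the energy to control transit times is analogous to Struwe's monotonicity trick, used in [PT]. Lemma 10 is inspired by the gap lemmas of Newhouse [Ne] and Moreira [Mr]. No result of these papers is needed in the proof.

## 2. Conventions

Write q = Re^{iφ} and G = q×p. On the level H = h,

$$\tfrac12\dot R^2=h+G+U-\frac{G^2}{2R^2},\qquad \ddot R=\frac{G^2}{R^3}+U_R. \tag{1}$$

The notation a ≍ b means that a/b lies between two positive constants.

**Regularization.** Near a primary q_i of mass m_i, use the Levi-Civita variables

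$$q=q_i+\zeta^2,\qquad p=\varpi/(2\bar\zeta),\qquad dt=4|\zeta|^2ds,$$

with (ζ,ϖ) identified with −(ζ,ϖ). This adds to each energy level two *collision circles* {ζ = 0, |ϖ|² = 8m_i}, nowhere tangent to the flow. Call the resulting level M_h. The flow is analytic in regularized time, and it is complete and continuous in physical time t. Until the end of §8, "orbit" means regularized orbit.

The levels M_h form an analytic four-manifold, on which p·dq = ϖ·dζ and Ω = d(p·dq) are analytic. Consider a smooth family of orbit segments with energy h and physical duration Δ. The regularized vector field V satisfies ι_VΩ = −(dt/ds) dh, so Cartan's formula gives

$$(\text{end point})^*\Omega-(\text{initial point})^*\Omega=dh\wedge d\Delta. \tag{2}$$

**Symmetry.** The involution S(q,p) = (q̄, −p̄) reverses the flow. Let c(h) ∈ M_h be the point ζ = 0, ϖ = √(8m) at the large primary. Its orbit is ejected along the real axis, away from the small primary. The point c(h) is fixed by S. On T_{c(h)}M_h modulo the flow direction, S has two eigendirections: the tangent to Fix S, with eigenvalue 1, and the tangent to the collision circle, with eigenvalue −1.

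**Ejection.** For an ejection from q_i at t = 0, put u = e^{it}(q−q_i). Then |u| ≍ t^{2/3} and |u̇| ≍ t^{−1/3}. The quantity u×u̇ tends to 0 and has derivative O(|u|²). Hence

$$\tfrac{d}{dt}\arg u=O(t). \tag{3}$$

For an ejection along the real axis, this gives φ̇ → 0 and G → q_i² as t ↓ 0.

Finally, W^s and W^u = SW^s denote the unions of the forward and backward parabolic orbits. An orbit in both is called *homoclinic*.

## 3. Coordinates near infinity

**Lemma 1.** *Fix h₀ and an integer ν ≥ 3. For h near h₀ there are annuli Σ⁺ and Σ⁻ = SΣ⁺ in M_h, far from the primaries, transverse to the flow, and analytic jointly with h. They carry coordinates (θ,E), with θ ∈ ℝ/2πℤ and |E| small, which are C^ν jointly with h. In these coordinates S(θ,E) = (−θ,E), and the following hold.*

*(a) The forward orbit of (θ,E) ∈ Σ⁺ is hyperbolic if E > 0 and parabolic if E = 0. In both cases Ṙ ≥ R^{−1/2} along it. Every orbit in W^s meets the circle {E = 0} ⊂ Σ⁺ exactly once.*

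*(b) If E < 0, the orbit makes an excursion far from the primaries, with max R ≍ 1/|E|. It arrives in Σ⁻ at (θ+T(E,h), E). Uniformly in h,*

$$\partial_E^jT\sim\partial_E^j\big[-2\pi(-2E)^{-3/2}\big]\qquad(E\uparrow0,\ j=0,1,2).$$

*(c) The point of Σ⁺ with coordinates (θ,0) is analytic in (θ,h). Consequently, E is locally an analytic function times a positive C^{ν−1} function.*

*(d) On the circle {E = 0} in either annulus, oriented by θ, we have ∮p·dq = −2πh.*

*Proof.* **Averaging.** Put x = 1/R and y = Ṙ. Since U = x + O(x³), we have

$$H=\tfrac12y^2-x-G+x^2a(x,y,G)+x^Nb(x,y,G,\varphi)$$

with N = 3, where a and b are analytic near x = y = 0, G = −h₀.

Let χ be the zero-mean primitive in φ of x^N(b−⟨b⟩). Its Hamiltonian flow is analytic at x = 0, and it commutes with S because χ∘S = −χ. In unit time it moves (φ,G) by O(x^N) and (x,y) by O(x^{N+1}). With the appropriate sign, the time-one map therefore raises N by one. Iterating, we may assume N = 3ν+6.

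**Reduction.** Put I = h+G and z = y²/2−I. Solving H = h gives x = z(1+O(z)). Since ẏ = −x²(1+O(x)), we can use y as the independent variable:

$$\frac{dI}{dy}=O(z^{N-2}),\qquad \frac{d\varphi}{dy}=\frac{\alpha(y,I,h)}{z^2}+O(z^{N-3}).$$

Here α = 1+O(z) is even in y, and each O(z^k) is z^k times an analytic function. Fix a small y₀ > 0. For 0 ≤ y ≤ y₀ and z > 0, set

$$\Phi(y,I,h)=\int_{y_0}^y\frac{\alpha(v,I,h)}{(v^2/2-I)^2}\,dv,\qquad \psi=\varphi-\Phi .$$

Derivatives of Φ of order j are O(z^{−2−j}). Thus d(ψ,I)/dy = O(z^{N−5}), and each differentiation of this vector field in (y,ψ,I,h) costs at most a factor z^{−3}. Its extension by zero to z ≤ 0 is therefore C^ν.

Take Σ⁺ ⊂ {y = y₀}, and define (θ,E) to be the value of (ψ,I) at y = 0 under the extended equation. Define the coordinates on Σ⁻ by symmetry.

**Proof of (a) and (b).** A solution that reaches z = 0 remains constant as y decreases further.

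If E ≥ 0, it reaches z = 0, that is R = ∞, at y = √(2E). Gronwall's inequality gives |I−E| ≤ Cy³. So z ≤ y²/2+Cy³, which yields Ṙ ≥ R^{−1/2} when y₀ is small. Conversely, a parabolic orbit has (x,y,I) → 0, so it ends with a solution for which E = 0. This proves (a).

If E < 0, then z ≥ |E|/2 throughout, and the orbit reaches y = 0 with z = |E|. Reflecting by S gives the stated return map, with T = 2Φ(0,E,h). The asymptotics follow from α = 1+O(z) and

$$\int_{\mathbb R}(y^2/2-E)^{-2}dy=2\pi(-2E)^{-3/2}.$$

**Proof of (c).** By evenness of α, the function Φ(y,0,h) = −(4/3)y^{−3}(1+O(y)) is meromorphic in y. Use σ = φ−Φ(y,0,h) and I as unknowns, and the real variable φ ≤ −φ₀ as time. Then |y| ≍ |φ|^{−1/3}.

Allow θ and h to be complex and near their real values. On the complex ball |σ−θ| ≤ 1, |φ|³|I| ≤ 1, the equations are holomorphic and satisfy

$$dI/d\varphi=O(|\varphi|^{-5}),\qquad d\sigma/d\varphi=O(|I|\,|y|^{-2}+|z|^{N-1})=O(|\varphi|^{-2}).$$

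Integration from −∞, with limit (θ,0), maps this ball of functions holomorphically into a concentric ball of radius O(1/φ₀). For large φ₀ it is a contraction, by Cauchy's estimate. Its fixed point is holomorphic in (θ,h). For real parameters it is the orbit with coordinates (θ,0), because Φ(y,I,h)−Φ(y,0,h) = O(Iy^{−5}) → 0.

**Proof of (d).** Slide the circle along the flow into {R = const}, and let the constant tend to infinity. The integral does not change, p·dq = G dφ there, and G → −h. ∎

A *passage map* is the local Poincaré map along any orbit segment from Σ⁻ to Σ⁺. The segment may contain collisions and other crossings of Σ^±. We write the map as

$$(\theta,E)\mapsto\big(\Theta(\theta,E,h),\,F(\theta,E,h)\big).$$

Suppose c(h₀) ∈ W^s, and follow its orbit to {E = 0} ⊂ Σ⁺. For nearby h, let (θ_c(h), e(h)) be the corresponding point on the orbit of c(h). By symmetry, the backward orbit of c(h) passes through (−θ_c(h), e(h)) ∈ Σ⁻.

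**Definition.** The energy h₀ is *crossing* if c(h₀) ∈ W^s and e changes sign at h₀. It is *split* if W^s and W^u have a transverse intersection in M_{h₀}.

At a crossing energy, (c) gives |e(h)| ≍ |h−h₀|^k with k odd. The integer k is the order of contact of the curve c with the corresponding sheet of W^s. It does not depend on the choices in Lemma 1.

## 4. A parabolic ejection orbit

**Proposition 2.** *There is a crossing energy h_∗ whose homoclinic orbit has exactly one collision. Moreover, e(h) < 0 for h slightly below h_∗.*

*Proof.* Consider the orbit leaving c(h) at t = 0. Call h *fast* if

$$\dot R\ge\sqrt{2/(3R)}\quad\text{for all }t>0. \tag{4}$$

Equivalently, R^{3/2}−√(3/2) t is nondecreasing, so the set of fast energies is closed. We show that (4) implies its own strict version. Steps 1 and 2 use (4) only up to the time under consideration.

Use inertial coordinates Z = X+iY = e^{it}q. Put

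$$u=\xi+i\eta=Z-\mu e^{it},\qquad r_1=|u|,\qquad r_2=|u+e^{it}|,\qquad b=X\sin t-Y\cos t.$$

With ℓ = u×u̇, the equations of motion give

$$\ddot Y=-\frac{m\eta}{r_1^3}-\frac{\mu(\eta+\sin t)}{r_2^3},\qquad \dot\ell=\mu b\,(1-r_2^{-3}),\qquad \dot G=m\mu b\,(r_1^{-3}-r_2^{-3}). \tag{5}$$

**Step 1: the region R ≤ 3/2.** Here (4) gives t ≤ R ≤ 3/2 < π/2. By (3) and (5), we have Ẏ(0+) = μ, and Ẋ > 0, η > 0 for small t > 0. As long as these last two inequalities hold, we have the following.

- X > μ, so ξ > 0 and u·e^{it} > 0. Hence r₂ > max(1, r₁).
- Ÿ < 0, so Ẏ ≤ μ and 0 < Y ≤ μt.
- b ≥ μ(sin t − t cos t) > 0. Hence ℓ, η/ξ and G increase.
- XẊ = RṘ−YẎ ≥ √(2R/3) − R/4 > 0.

So both inequalities persist throughout this region, and there is no collision in it. It follows that 0 < G = XẎ−YẊ ≤ μR.

Since u·e^{it} > 0, we also have Z·u ≥ r₁², Z·(u+e^{it}) > 0 and r₁ ≤ R. Thus −RU_R ≥ m/R, and

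$$\ddot R\le\frac1{4R}-\frac1{2R^2}. \tag{6}$$

**Step 2: the region R ≥ 3/2.** We have |b| ≤ min(r₁,r₂), and min(r₁,r₂) ≥ R−m ≥ R(1−2m/3). Also

$$\tfrac34(1-\tfrac{2m}3)^2-m\mu=\tfrac43(m-\tfrac34)^2\ge0.$$

So (5) gives |Ġ| ≤ 3/(4R²). Put s = √(3/(2R)). Integrate from R = 3/2, where |G| ≤ 3/4, using (4):

$$|G|\le\tfrac94-\tfrac32s,\qquad \frac{G^2}{R}\le\tfrac23s^2\big(\tfrac94-\tfrac32s\big)^2\le\tfrac{243}{512}<0.475. \tag{7}$$

Next we bound the radial force. For the primary q_i put ε = q_i/R, v = ε cos φ and D = 1−2v+ε². Its contribution to −R²U_R, per unit mass, is

$$\tfrac12D^{-1/2}+\tfrac12(1-\varepsilon^2)D^{-3/2}\ \ge\ 1+2v-\tfrac32\varepsilon^2-\tfrac32v\varepsilon^2 .$$

Here we bounded the two convex powers by their tangent lines at D = 1.

Put κ = m−μ. Then Σm_iq_i = 0, Σm_iq_i² = mμ = (1−κ²)/4 and |Σm_iq_i³| = mμκ. Since (1−κ²)(1+2κ/3) ≤ 10/9, summation gives −R²U_R ≥ 1−5/(12R²). Therefore

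$$\ddot R\le-\frac{0.525}{R^2}+\frac5{12R^4}. \tag{8}$$

**Step 3: strictness.** Let h be fast, and regard W = Ṙ²/2 as a function of R. Then dW/dR = R̈. Integrating (8) from infinity gives W ≥ 0.46/R for R ≥ 3/2. In particular, W(3/2) ≥ 3/10. For R ≤ 3/2, (6) now gives

$$W-\frac1{3R}\ \ge\ -\frac1{30}+\frac1{6R}-\frac14\log\frac3{2R}\ \ge\ \frac{13}{60}-\frac12\log\frac32\ >\ 0.$$

The middle expression is smallest at R = 2/3. So (4) is strict.

**Step 4: shooting.** Every h ≥ 3 is fast. Indeed, (4) holds strictly for small t. While it holds, (1) and Steps 1–2 give

- W ≥ 3+1/(2R)−1/8 for R ≤ 3/2;
- W ≥ 3−9/4−1/6 for R ≥ 3/2.

Both bounds exceed 1/(3R).

On a fast orbit G converges, so |p|²/2 = h+G+U converges. The orbit is thus hyperbolic or parabolic, and (7) gives h ≥ −9/4. Let h_∗ be the left endpoint of the component of fast energies that contains [3,∞).

For h near h_∗, the strict inequality (4) persists on any fixed interval (0,t₁], because Ṙ → ∞ uniformly as t ↓ 0.

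Suppose the orbit at h_∗ were hyperbolic. Then Ṙ²/2−2/R would be positive at some large R. This quantity is nondecreasing far from the primaries while Ṙ > 0. All nearby h would therefore be fast, a contradiction.

So the orbit at h_∗ is parabolic. By Lemma 1(a,b), a nearby h is fast exactly when e(h) ≥ 0. Thus e ≥ 0 just above h_∗, while e takes negative values arbitrarily close below h_∗. Lemma 1(c) finishes the proof. ∎

## 5. Splitting without a small parameter

We first give criteria for an energy to be split or crossing.

**Lemma 3.** *Suppose that, for some passage map, F(·,0,h) has both a zero and a negative value on an interval. Then h is split.*

*Proof.* Take a zero at the boundary of an interval where F(·,0,h) < 0. By Lemma 1(c) it has finite order. So W^u contains an arc in Σ⁺ of the form θ = σ(E), for small E < 0, with σ bounded and σ′ = O(1/|E|). The mirror arc θ = −σ(E) in Σ⁻ lies in W^s.

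After one excursion, the first arc meets the second wherever 2σ(E)+T(E,h) ∈ 2πℤ. This has solutions arbitrarily close to E = 0. These intersections are transverse because |T_E| ≍ |E|^{−5/2}. ∎

**Lemma 4.** *Let h₀ be crossing, and let a passage map be defined near L×{0}×{h₀}, where L is a compact interval. Suppose that, for h near h₀ on the side where e < 0, there are continuous θ₁(h), θ₂(h) ∈ L at which F(·,e(h),h) has opposite signs. Then there are crossing energies h_n → h₀ on that side. At h_n, the orbit of c(h_n) makes one further excursion, follows the given passage, and escapes parabolically.*

*Proof.* The orbit of c(h) returns to Σ⁻ at (Ψ(h), e(h)), where Ψ = θ_c+T(e,h) → −∞ as h → h₀. For each large n there is therefore an interval of energies, close to h₀, on which Ψ+2πn runs from one θ_i(h) to the other and stays between them. On this interval F(Ψ+2πn, e, h) takes both signs. By Lemma 1(c), it changes sign at an isolated zero h_n. ∎

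Next we study arcs contained in W^s. Let Γ ⊂ M_h be a collision circle or the circle {E = 0} ⊂ Σ⁻. Call a point of Γ∩W^s a *coincidence point* if the local Poincaré map along its orbit sends a neighbourhood of it in Γ into {E = 0} ⊂ Σ⁺. Coincidence points form an open subset of Γ, on which the transit time Δ > 0 is smooth. We have the following dichotomy.

> **(∗)** A component of the coincidence set is either all of Γ, or an open arc at both ends of which Δ → +∞.

To see this, suppose Δ stays bounded along a sequence tending to an endpoint. Then the orbit of the endpoint reaches {E = 0} ⊂ Σ⁺. The E-component of its local Poincaré map has a non-isolated zero on Γ, so it vanishes identically by Lemma 1(c). The endpoint is then a coincidence point, which is impossible.

**Lemma 5.** *No local Poincaré map sends an open piece of the collision surface, that is, an arc of a collision circle times an interval of energies, into {E = 0} ⊂ Σ⁺.*

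*Proof.* Suppose one does. Fix such an energy h, and continue the arc to a component of the coincidence set, with parameter s. By analytic continuation, a neighbourhood of this component in the collision surface is also sent into {E = 0}.

Let θ(s) be a real lift of the arrival angle. It is strictly monotone, because Γ is not tangent to the flow. Put g(θ) = Ω(∂_h,∂_θ) on {E = 0}. By Lemma 1(d), g has mean −1.

The form Ω vanishes on {ζ = 0}, so (2) gives Δ′(s) = g(θ)θ′(s). Hence Δ+θ is bounded. This excludes both cases of (∗). On an arc, θ would tend to −∞ at both ends. On the whole circle, Δ would be periodic while the lift θ is unbounded. ∎

**Lemma 6.** *At the energy h_∗, the circle {E = 0} ⊂ Σ⁻ does not consist entirely of coincidence points.*

*Proof.* Suppose it does. Then the passage defines an injective local diffeomorphism θ ↦ Θ(θ) between the two circles {E = 0}.

**The degree of Θ is −1.** Consider the double cover

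$$q=\tfrac12(\mu-m)+\tfrac12\cosh w,\qquad w\in\mathbb C/2\pi i\mathbb Z,$$

branched at the two primaries. The Levi-Civita variable ζ is a local coordinate on this cylinder, so continuous families of regularized orbits lift continuously.

The orbit of c(h_∗) crosses w = 0 in the real direction and satisfies $w(-t)=-\overline{w(t)}$. It therefore joins opposite ends of the cylinder. So the family of passages is a homotopy from a loop in one end to a loop in the other. Since φ ≈ Im w in one end and φ ≈ −Im w in the other, Θ has degree −1.

**The energy is zero.** The integral ∮p·dq is preserved along a tube of orbits. Lemma 1(d) gives −2πh_∗ = 2πh_∗, so h_∗ = 0.

**Every passage is symmetric.** By reversibility, θ ↦ −Θ(θ) is an involution of the circle. It preserves orientation and fixes −θ_c(h_∗), so it is the identity.

The midpoints of the passages therefore form an embedded circle in the one-manifold Fix S ∩ M₀. This circle must be the whole component of c(0).

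At h = 0 the speed in the rotating frame never vanishes. So this component consists of the two perpendicular velocities over each point between the primaries, together with two collision points. One of them is c(0). The other is the ejection from the small primary along the real axis, away from the large one. That ejection orbit must therefore be parabolic.

**But that orbit is hyperbolic.** For R > m, expand U in Legendre polynomials about the direction of the small primary. The coefficients μm^n+m(−μ)^n are nonnegative. Hence

$$U_R\ge U_0'(R),\qquad\text{where}\quad U_0=\frac{\mu}{R-m}+\frac m{R+\mu}.$$

By (1), Ṙ²/2−U₀(R) is nondecreasing while Ṙ > 0.

By (3), R−m = |q+m|(1+O(t²)) as t ↓ 0, so U−U₀ → 0. Also G → m². Thus (1) shows that Ṙ²/2−U₀ → m²/2. It follows that Ṙ ≥ m for all t > 0, a contradiction. ∎

**Proposition 7.** *Some energy h₁ is both crossing and split.*

*Proof.* Take the passage map along the orbit of c(h_∗). Put a(θ) = F(θ,0,h_∗), near its zero θ₀ = −θ_c(h_∗). There are three cases.

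**Case 1: a takes negative values arbitrarily near θ₀.** By Lemma 3 we can take h₁ = h_∗.

In the other two cases we find continuous θ₁(h), θ₂(h) such that, for all h slightly below h_∗,

$$F(\theta_1,E,h)<0<F(\theta_2,E,h)\qquad\text{for both }E=0\text{ and }E=e(h). \tag{9}$$

Lemma 3 then shows that all these energies are split, and Lemma 4 shows that some of them are crossing.

**Case 2: a ≥ 0 near θ₀, and a ≢ 0.** At (θ₀,0,h_∗) we have F_θ = 0, so F_E ≠ 0. By symmetry, the curve {F = 0} is the mirror image of the image of {E = 0}. It therefore contains points with E > 0 arbitrarily near (θ₀,0). Since a ≥ 0, this forces F_E < 0.

Take θ₁ = −θ_c(h). Then F(θ₁,e,h) = e < 0, and F(θ₁,0,h) is smaller still. For θ₂ take a fixed nearby point where a > 0. This gives (9).

**Case 3: a ≡ 0.** By Lemma 6 and (∗), the passage map continues along a coincidence arc at both ends of which Δ → +∞.

On the circles {E = 0} ⊂ Σ^± put

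$$g^\pm=\Omega(\partial_h,\partial_\theta),\qquad \omega^\pm=\Omega(\partial_E,\partial_\theta)\ne0.$$

Along the arc, F_θ = 0. Evaluating (2) on (∂_E,∂_θ) and on (∂_h,∂_θ) gives

$$F_E\,\Theta_\theta\,\omega^+(\Theta)=\omega^-,\qquad F_h\,\Theta_\theta\,\omega^+(\Theta)+\Theta_\theta\, g^+(\Theta)-g^-=\Delta_\theta .$$

Consequently

$$\omega^-\,\frac{F_h}{F_E}=\Delta_\theta+g^--\Theta_\theta\,g^+(\Theta).$$

The last two terms have bounded primitives, because Θ maps the arc injectively into a circle. So a primitive of the left side tends to +∞ at both ends of a bounded interval. Hence F_h/F_E is unbounded both above and below on the arc.

Now F_E has constant sign on the arc, e(h) = O(h−h_∗), and for fixed θ

$$F(\theta,E,h)=F_E\Big(E+\frac{F_h}{F_E}(h-h_*)\Big)+O\big(E^2+(h-h_*)^2\big).$$

Two fixed points of the arc at which F_h/F_E is sufficiently large, with opposite signs, give (9). ∎

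## 6. A transverse homoclinic orbit through collision

**Proposition 8.** *There is a crossing energy h₂ at which W^s and W^u are transverse along the orbit of c(h₂).*

*Proof.* At h₁ we have |e(h)| ≍ |h−h₁|^k with k odd. Apply Lemma 1 with ν = 3k+1.

Since h₁ is split, there is a passage map for which F(·,0,h₁) has a simple zero. Restrict it to a neighbourhood of that zero on which |F_θ| is bounded below. Lemma 4 gives crossing energies h_n → h₁.

Let v(h) be a nonzero tangent vector at c(h), analytic in h, to either Fix S ∩ M_h or the collision circle. Let (v_θ,v_E) ≠ 0 be its image in Σ⁺ at (θ_c,e). Its components are C^{3k} functions of h. The vector v(h_n) is tangent to W^s exactly when

$$F_\theta\,(v_\theta+T_E\,v_E)+F_E\,v_E=0.$$

Suppose this holds for infinitely many n. Along this subsequence, v_θ = −(T_E+O(1))v_E and |T_E| ≍ |h_n−h₁|^{−5k/2}. It follows that v_E(h₁) = 0. So v_θ(h₁) ≠ 0, and

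$$|v_E(h_n)|\asymp|h_n-h_1|^{5k/2}.$$

By Taylor's theorem, v_E either has integer order less than 3k at h₁, or is O(|h−h₁|^{3k}). Both are impossible, since 5k/2 is less than 3k and is not an integer.

So for large n, the tangent line of W^s at c(h_n), modulo the flow, is not an eigendirection of S. It therefore differs from the tangent line of W^u = SW^s. Take any such energy as h₂. ∎

## 7. The collision curve meets the horseshoe

### Itineraries

Apply Lemma 1 at h₂, and consider passages close to the orbit of c(h₂). By transversality, a passage is determined by its entry and exit values (E⁻,E⁺) in a small square Q = [−δ,δ]². Its entry and exit angles θ⁻, θ⁺ are C³ functions on Q. Moreover ∂θ⁻/∂E⁺ ≠ 0 and ∂θ⁺/∂E⁻ ≠ 0. From now on h is close to h₂, and the constants in this section are uniform in h.

The symmetry S exchanges E⁻ and E⁺, and it reflects the collision circle about c(h). So the passages that meet this circle near c(h) form a graph

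$$E^+=\gamma(E^-),\qquad \gamma=\gamma^{-1},\qquad \gamma(e)=e,\qquad \gamma'(e)=-1.$$

We may assume −2 ≤ γ′ ≤ −1/2.

Put τ = −T/2π. By Lemma 1(b), the passages (E_{j−1},E_j) and (E_j,E_{j+1}) are joined by an excursion exactly when E_j < 0 and

$$\tau(E_j)=n_j+f(E_{j-1},E_j,E_{j+1})\quad\text{for some }n_j\in\mathbb Z, \tag{10}$$

where 2πf = θ⁺(E_{j−1},E_j) − θ⁻(E_j,E_{j+1}). We call n_j a *digit*.

The function f is bounded in C², and its partial derivatives f₁ and f₃ are bounded away from zero. Also τ′ ≍ |E|^{−5/2} and |τ″| ≍ |E|^{−7/2}. Choose δ so small that f oscillates by less than 1/2 and τ′ is very large on [−δ,0). For all n at least some N₀, the sets

$$K_n=\tau^{-1}(n+\text{range of } f)$$

are disjoint compact intervals in [−δ/4,0), and they tend to 0.

An *itinerary* is a finite, one-sided or two-sided sequence of digits n_j ≥ N₀. If it has a last index l, we add an end rule. Either E_{l+1} ∈ [0,δ] is prescribed, or E_{l+1} = γ(E_l). We call the latter the *collision rule*. A first index is treated in the same way.

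The system E_j = τ^{−1}(n_j+f) is a contraction in the supremum norm, with constant at most 1/2. So each itinerary determines a unique orbit, and E_j ∈ K_{n_j}. Comparing the equations for two itineraries, with solutions E and Ẽ, gives two estimates.

- **(L1)** If the digits agree on [j−L, j+L], then |E_j−Ẽ_j| ≤ 2^{−L}δ.
- **(L2)** If they agree on (−∞, j], then |E_j−Ẽ_j| ≤ ½|E_{j+1}−Ẽ_{j+1}|. The mirror statement also holds.

### A gap lemma

**Lemma 10.** *For every h close to h₂ with e(h) < 0, there is a two-sided itinerary with bounded digits for which E₁ = γ(E₀).*

Parametrize the collision curve by s = E₁, so that E₀ = γ(s). Primes will denote d/ds. We first need a distortion estimate.

**Lemma 9.** *Suppose that, on an interval of s, the C² functions E₀,…,E_l take values in [−δ,δ] and solve (10) for 1 ≤ j < l, with fixed digits. Then*

$$|E_{j+1}'|\asymp|E_j|^{-5/2}|E_j'|\quad(1\le j<l),\qquad \max|E_l'|\le C\min|E_l'| .$$

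*The constants do not depend on l or on the digits. The same holds in the backward direction.*

*Proof.* Put β_j = E′_{j−1}/E′_j, so that |β₁| ≤ 2. Differentiating (10) gives

$$\frac1{\beta_{j+1}}=\frac{\tau'(E_j)-f_2-f_1\beta_j}{f_3}.$$

By induction, |β_{j+1}| ≍ |E_j|^{5/2} and |β_{j+1}| ≤ 1/2.

Put κ_j = |(log|β_j|)′|/|E′_j|. Logarithmic differentiation gives

$$\kappa_{j+1}|E'_{j+1}|\le C\Big(\frac{|E_j'|}{|E_j|}+|E_{j+1}'|+|E_j|^{5/2}\kappa_j|E_j'|\Big).$$

Hence κ_{j+1} ≤ C+κ_j/2, and the κ_j are uniformly bounded. Therefore

$$|(\log|E_l'|)'|\le C\sum_{j\le l}|E_j'|\le C|E_l'|.$$

Since E_l is monotone, the integral of the right side is at most 2Cδ. ∎

*Proof of Lemma 10.* List the unknowns alternately:

$$(g_0,g_1,g_2,g_3,g_4,\dots)=(E_0,E_1,E_{-1},E_2,E_{-2},\dots).$$

Equation (10), centred at g_i, determines g_{i+2} once a digit is chosen.

**Extension step.** Suppose τ(g_i) varies by at least 3 on an interval of s. Then for some digit there is a subinterval on which g_{i+2} is defined and runs over all of [−δ,0]. Indeed, f oscillates by less than 1/2, and τ(g_i)−f has nonzero derivative both in s and in the new unknown. Let D_{i+2} be the maximum of |g′_{i+2}| on this subinterval.

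**Choice of scales.** Put d = −e(h) and D₀ = D₁ = 1. Let λ be large, and define

$$\varepsilon_i=d\,(D_i\lambda^{-i})^{2/5}.$$

We construct nested compact intervals J₁ ⊃ J₂ ⊃ … such that g_i maps J_i onto [−2ε_i, −ε_i]. Start with J₁ = [−2ε₁, −ε₁], where ε₁ = dλ^{−2/5}. On J₁ we have g₀ ∈ [−3d, −d], so |g₀| ≍ ε₀.

Whenever g_{i+2} has been constructed, Lemma 9 gives

$$D_{i+2}\asymp D_i\varepsilon_i^{-5/2}=d^{-5/2}\lambda^i,\qquad\text{and so}\qquad \varepsilon_{i+2}\asymp\lambda^{-4/5}. \tag{11}$$

The constants are independent of i, λ and d. Errors do not accumulate, because the definition of ε_i makes the equality in (11) exact.

**Induction.** Suppose J_{i+1} has been constructed. Its length is ≍ ε_{i+1}/D_{i+1}. So on it τ(g_i) varies by an amount comparable to

$$d^{-5/2}\lambda^i\,\frac{\varepsilon_{i+1}}{D_{i+1}}\ \asymp\ \begin{cases}d^{-3/2}\lambda^{-2/5},&i=0,\\ \lambda^{1/5},&i\ge1.\end{cases}$$

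Fix λ large, and then let d be any sufficiently small positive number. The variation always exceeds 3, so the extension step applies. By (11) we have 2ε_{i+2} < δ, so J_{i+2} exists.

At a point of ⋂J_i we obtain a two-sided solution of (10) with E₁ = γ(E₀). By (11), all the |E_j| are small and bounded away from zero. The digits are therefore at least N₀ and bounded. ∎

## 8. Proof of the Theorem

### The interval J

The homoclinic orbit of c(h₂) may have several collisions, but only finitely many. Hence, for small δ, the set 𝒦 ⊂ Q of passages containing a collision is compact and lies in finitely many regular arcs. Viewed in Σ⁻, these arcs and the two coordinate axes of Q are analytic, and they depend analytically on h.

Suppose one of the arcs contained the axis {E⁺ = 0} for a sequence of energies tending to h₂. Then it would do so for all nearby energies, contrary to Lemma 5. By symmetry, the same holds for the other axis. So for h ≠ h₂ close to h₂, the set 𝒦 meets the axes in finitely many points.

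Let J be a small open interval with endpoint h₂, on the side where e < 0. Fix h ∈ J.

### Safe passages

Choose n_∗ ≥ N₀ so large that, for K = K_{n_∗} ∪ K_{n_∗+1}, the sets K×{0} and {0}×K miss 𝒦. Then choose δ₁ > 0 so that the compact set

$$(K\times[-\delta_1,\delta_1])\ \cup\ ([-\delta_1,\delta_1]\times K)$$

misses 𝒦. Call the passages in this set *safe*. They stay a uniform positive distance from both primaries.

Call the digits n_∗ and n_∗+1 *short*. Choose N₁ so that K_n ⊂ [−δ₁,0) for all n ≥ N₁, and call these digits *long*. A passage between a short digit and a long digit is safe.

**Lemma 11.** *For every k ≥ 1 there is a finite word w_k, beginning and ending with short digits, with the following property. In every itinerary containing w_k, the passages between consecutive digits of w_k are collision-free, and one of them comes within 1/k of the large primary. The digits of w_k are bounded independently of k.*

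*Proof.* Take a long central word of the itinerary from Lemma 10. By (L1), in any extension of this word the central passage comes within 1/k of the large primary.

Extend the word on both sides by infinite tails in which N₁ alternates with freely chosen short digits. These extensions form a product of two Cantor sets. Outside a fixed finite set of positions, all their passages are safe.

Fix one of the remaining positions and one collision arc. The set of extensions whose passage at that position lies on the arc is closed. We claim that it has empty interior.

Otherwise, take an interior extension and change one short digit far to the right. A passage determines its whole orbit, and hence its digits. So we get distinct points of the arc converging to the given point. By (L2), their displacements satisfy |ΔE⁻| ≤ ½|ΔE⁺|. Changes far to the left give such points with |ΔE⁺| ≤ ½|ΔE⁻|. A regular C¹ arc cannot contain both sequences. This proves the claim.

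A finite union of closed nowhere dense sets is nowhere dense, so some extension is collision-free. Truncate it far out on both sides, at short digits. By (L1), the resulting word has the required property. ∎

### The 49 combinations

Put n₀ = n_∗, and continue to the right according to the desired future type.

| Type | Continuation |
|---|---|
| H | stop, with E₁ = δ₁ |
| P | stop, with E₁ = 0 |
| C | stop, with the collision rule |
| B∩A | N₁, n_∗, N₁, n_∗, … |
| Os∩A | N₁+1, n_∗, N₁+2, n_∗, … |
| B∩Oc | N₁, w₁, N₁, w₂, … |
| Os∩Oc | N₁+1, w₁, N₁+2, w₂, … |

Independently, continue to the left in the same way according to the desired past type, keeping the internal order of each word w_k. Take the maximal collision-free piece of the resulting orbit that contains excursion 0. It is a solution of the original equations, and it has the required types for the following reasons.

- In the first two rows the final passage is safe, and Lemma 1(a) gives the type.
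- In the third row the solution ends in a collision during the final passage.
- In the last four rows every passage is collision-free, and the solution returns to a fixed bounded region infinitely often. By Lemma 1(b), it is bounded exactly when its digits are bounded.
- In the two A rows every passage is safe, so liminf r > 0.
- In the two Oc rows, Lemma 11 gives liminf |q−μ| = 0.

This proves (1).

For (2), repeat the word (w_k, n) periodically, with k and n large. The solution of (10) is unique, so the orbit is periodic. It is collision-free, comes within 1/k of the large primary, and reaches a distance ≍ n^{2/3}.

For (3), take a single large digit, with the collision rule at both ends. ∎
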